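\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Tilings of Groups by Isometric Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is unknown whether every finite subset of a countable group lies in a finite set whose translates tile the group, and whether every amenable group has F{\o}lner sets which tile it. We prove that the geometric versions of these problems, in which isometric copies take the place of translates, have positive answers for all groups. After a $(1+\epsilon)$--bilipschitz change of metric, every countable group has a nested and exhausting sequence of tilings, each by pairwise isometric sets, and every countable amenable group has tilings by pairwise isometric F{\o}lner sets. In particular every countable group is super poly-ccc, which answers three questions of Seward. We then show that a word metric hardly needs to be changed. Every finite subset of a finitely generated non-amenable group tiles it by isometric copies once a single point is added. Every finitely generated amenable group is tiled by F{\o}lner sets which are all isometric, except that some may lack one point.
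\end{abstract}
\maketitle

\section{Introduction} \label{SEC INTRO}

This paper concerns tilings of countable groups by finite sets, and what becomes of the standard open problems about them when the tiles are required to be isometric instead of being translates of one another. A finite subset $T$ of a group $G$ is a \emph{monotile} if $G$ is a disjoint union of left translates of $T$. Monotiles were studied by Chou \cite{C} and Weiss \cite{BW}, and for amenable groups they are exactly the sets for which a single tower Rokhlin lemma holds. We will use the following terminology of Gao--Jackson--Seward \cite{GJS} and Seward \cite{S}.

\begin{defn}
A \emph{polytiling} of $G$ is a partition of $G$ into sets $\delta T_i$, where $1 \leq i \leq k$, $\delta \in \Delta_i \neq \varnothing$, and $T_1, \ldots, T_k$ are finite sets containing $1_G$. The sets $\delta T_i$ are its \emph{tiles} and the sets $T_i$ are its \emph{shapes}. It is \emph{fair} if all shapes have the same cardinality. A sequence of polytilings, with shapes $T_i^n$ and translating sets $\Delta_i^n$, is \emph{ccc} if each partition refines the next, $1_G \in \Delta_1^n$ for all $n$, and the sets $T_1^n$ increase to $G$.
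\end{defn}

The three basic problems of the subject are the following.

\begin{enumerate}
\item[(1)] (Chou, Weiss) Is every countable group \emph{MT}? That is, does every finite subset lie in a monotile?
\item[(2)] (Gao--Jackson--Seward) Is every countable group \emph{ccc}? That is, does it have a ccc sequence of polytilings with one shape each?
\item[(3)] (Weiss) Does every countable amenable group have a F{\o}lner sequence of monotiles?
\end{enumerate}

Positive answers are known for particular classes. Residually finite groups, elementary amenable groups and non-trivial free products are MT \cite{C}, as are hyperbolic groups \cite{A} and acylindrically hyperbolic groups \cite{MM}. Solvable groups and residually finite amenable groups satisfy (3) \cite{BW}. For (2) see \cite{GJS, CC} and the recent paper \cite{CMR}. The theorems which require no special structure allow many unrelated shapes. Seward \cite{S} proved that every finitely generated group has a ccc sequence of fair polytilings, and Downarowicz, Huczek and Zhang \cite{DHZ}, building on Ornstein--Weiss \cite{OW}, proved that every countable amenable group has polytilings with F{\o}lner shapes.

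Whyte \cite{KW} proposed that when an algebraic statement about groups is false or out of reach, one should ask whether it holds up to bilipschitz maps. He proved the von Neumann Conjecture in this sense, and Seward \cite{S} did the same for Burnside's Problem. Left translations are isometries of every left-invariant metric, so (1), (2) and (3) have evident reformulations of this kind: one asks that the tiles be bilipschitz equivalent with a constant independent of their size or, more strongly, that they be isometric. We prove that the reformulated problems have positive answers for every group. Call a left-invariant metric \emph{proper} if its balls are finite. Every countable group has such a metric.

\begin{thm}[Geometric ccc Theorem] \label{INTRO CCC}
Let $G$ be a countable group, let $d$ be a proper left-invariant metric on $G$, and let $\epsilon > 0$. Then there are a left-invariant metric $d'$ with $d' \leq d \leq (1+\epsilon) d'$ and a ccc sequence of polytilings of $G$ such that:
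\begin{enumerate}
\item[\rm (i)] for each $n$, any two tiles of the $n^{\text{th}}$ polytiling are isometric with respect to $d'$;
\item[\rm (ii)] the sets $\bigcap_i T_i^n$ increase to $G$.
\end{enumerate}
\end{thm}

In terms of the original metric, any two tiles of the same level are $(1+\epsilon)$--bilipschitz equivalent.

Seward calls a group \emph{poly-ccc} if it has a ccc sequence of fair polytilings, \emph{super poly-ccc} if the sequence can be chosen to satisfy (ii), and \emph{super poly-MT} if each finite subset lies in all of the shapes of some fair polytiling. In \cite[Section 6]{S} he asks whether every countable group is poly-ccc, which groups are super poly-ccc, and which groups are super poly-MT. Isometric sets have equal cardinality, so Theorem \ref{INTRO CCC} answers all three questions.

\begin{cor}
Every countable group is super poly-ccc, and hence is poly-ccc and super poly-MT.
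\end{cor}

Our next result is the geometric version of (3). The $(K, \delta)$--invariant sets appearing in it are the usual F{\o}lner sets; see Section \ref{SEC PRELIM}.

\begin{thm}[Geometric Weiss Theorem] \label{INTRO WEISS}
Let $G$ be a countable amenable group, let $d$ be a proper left-invariant metric on $G$, and let $\epsilon > 0$. Then there is a left-invariant metric $d'$ with $d' \leq d \leq (1+\epsilon) d'$ having the following property. For every finite $K \subseteq G$ and every $\delta > 0$ there is a polytiling of $G$ whose tiles are $(K, \delta)$--invariant and pairwise isometric with respect to $d'$.
\end{thm}

One may wish to keep the metric fixed. For word metrics this costs nothing if the group is non-amenable, and it costs at most one point per tile if the group is amenable.

\begin{thm} \label{INTRO WORD}
Let $G$ be a finitely generated group, equipped with any word metric.
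\begin{enumerate}
\item[\rm (i)] If $G$ is non-amenable, then for every non-empty finite $F \subseteq G$ there is $t \in G \setminus F$ such that $G$ is a disjoint union of isometric copies of $F \cup \{t\}$.
\item[\rm (ii)] If $G$ is amenable, then for every finite $K \subseteq G$ and every $\delta > 0$ there are a finite set $T \subseteq G$ and $t \in T$ such that $G$ is a disjoint union of $(K, \delta)$--invariant sets, each isometric to $T$ or to $T \setminus \{t\}$.
\end{enumerate}
\end{thm}

We do not settle problems (1), (2) and (3) themselves. The isometries we construct are piecewise translations, not translations, and our tiles are in general far from connected.

All of our tiles are assembled from pieces which lie far apart, and the pieces are distributed among the tiles by means of matchings. Adding distant points to a set in order to make it tile is an idea used by Akhmedov \cite{A} and MacManus--Mineh \cite{MM} in the presence of negative curvature. Obtaining fair tilings from translation-like actions is due to Seward \cite{S}, and our use of Hall's theorem in non-amenable groups follows Whyte \cite{KW}. Two further observations drive the proofs. First, when a group is cut into sets of equal size, right multiplication by any element induces a regular bipartite graph on these sets, and this lets us move pieces a prescribed distance without leaving gaps. Second, a configuration of boundedly many points in a ball of radius $R$ has only polynomially many possible isometry types, so in a group of superpolynomial growth some type can be realized with great freedom.

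Section \ref{SEC PRELIM} fixes notation and states the results we quote. Section \ref{SEC BLOCK} develops the operations of grouping and spreading tiles. Theorem \ref{INTRO CCC} is proved in Section \ref{SEC CCC}, Theorem \ref{INTRO WEISS} in Section \ref{SEC FOLNER}, and Theorem \ref{INTRO WORD} in Section \ref{SEC WORD}.

\section{Preliminaries} \label{SEC PRELIM}

Throughout, $G$ is a countable group with a proper left-invariant metric $d$. We write $|g| = d(1_G, g)$ and $B_R = \{g : |g| \leq R\}$. A \emph{translate} is always a left translate. A \emph{tiling} is a partition of $G$ into sets of uniformly bounded diameter. Since $d$ is proper, these sets are translates of finitely many finite sets containing $1_G$, so every tiling comes from a polytiling.

For finite sets $A, K \subseteq G$ put
$$\partial_K A = \sum_{k \in K} |Ak \setminus A|.$$
A non-empty finite set $A$ is \emph{$(K, \delta)$--invariant} if $\partial_K A \leq \delta |A|$, and $G$ is amenable precisely when such sets exist for all $K$ and all $\delta > 0$. The quantity $\partial_K A$ is unchanged by translating $A$, is subadditive in $A$, and is at most $|K|$ when $A$ is a point. At most $\partial_K A$ points $x \in A$ satisfy $xK \not\subseteq A$. Thus if $\delta < 1$ then a $(K, \delta)$--invariant set contains a translate of $K$.

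We need two facts about a locally finite bipartite graph, in which multiple edges are allowed; see \cite{M}.
\begin{enumerate}
\item[(M1)] (Hall) A set $X$ of vertices on one side is covered by a matching if every finite $X' \subseteq X$ has at least $|X'|$ neighbors. This holds, in particular, if for some $m > 0$ every vertex of $X$ has degree at least $m$ and every vertex on the other side has degree at most $m$.
\item[(M2)] (Schr\"oder--Bernstein) If $X$ and $Y$ lie on opposite sides and each is covered by some matching, then a single matching covers $X \cup Y$.
\end{enumerate}
It follows that a regular bipartite graph of finite positive degree has a perfect matching.

We also use the following extension of Seward's solution to the Geometric Burnside's Problem.

\begin{thm}[Carrasco-Vargas, {\cite[Theorem 1.5]{CV}}] \label{THM LINES}
Every infinite, connected, locally finite graph admits a free action of $\Z$ on its vertices in which the generator moves each vertex a distance at most $3$.
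\end{thm}

\begin{thm}[Downarowicz--Huczek--Zhang, \cite{DHZ}] \label{THM DHZ}
If $G$ is amenable, then for every finite $K \subseteq G$ and every $\delta > 0$ there is a tiling of $G$ by $(K, \delta)$--invariant sets.
\end{thm}

In \cite{DHZ} tiles are right translates and invariance is on the left. Taking inverses gives the form above.

\section{Blocks and gauges} \label{SEC BLOCK}

This section contains the tools for Theorems \ref{INTRO CCC} and \ref{INTRO WEISS}. We begin by grouping small sets into blocks, each made of the same number of them. Recall that $G$ is \emph{locally finite} if each of its finite subsets generates a finite subgroup.

\begin{lem} \label{LEM BLOCKS}
Assume that $G$ is not locally finite. Suppose that we are given a tiling of $G$, whose members we call clusters, and that each cluster is partitioned into non-empty sets, which we call atoms. Then for every $M \geq 1$ there is a tiling of $G$ by sets, called blocks, such that each block is a union of exactly $M$ atoms and contains all but at most two of the clusters which it meets.
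\end{lem}

\begin{proof}
Pick $t$ so large that every cluster has diameter at most $t$ and $B_t$ generates an infinite subgroup $H$. Join two clusters by an edge if the distance between them is at most $t$. This graph is locally finite. Its components are infinite, because the clusters in the component of a cluster containing $x$ cover $xH$.

Apply Theorem \ref{THM LINES} to each component. The orbits arrange the clusters into bi-infinite sequences, and the union of two consecutive clusters has diameter at most $7t$. Replace each cluster by a list of its atoms, and cut each resulting sequence of atoms into runs of length $M$. The union of a run has diameter at most $7tM$, and only the first and last cluster that it meets can fail to be contained in it.
\end{proof}

We will be able to control large distances only approximately. The next definition records the errors that we are willing to make. Fix $\epsilon > 0$ for the rest of this section and the next two.

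\begin{defn}
A \emph{gauge} is a finite or infinite, possibly empty, list $\cI$ of intervals $[u_1, v_1], [u_2, v_2], \ldots$ such that, with $v_0 = 0$,
$$v_{j-1} + 1 \leq u_j \leq v_j \leq (1+\epsilon)^{2^{-j}} u_j \quad \text{for all } j.$$
Two numbers are \emph{$\cI$--equivalent} if they are equal or lie in the same interval of $\cI$. Two finite subsets of $G$ are \emph{$\cI$--congruent} if there is a bijection $\phi$ between them such that $d(x, y)$ and $d(\phi(x), \phi(y))$ are $\cI$--equivalent for all $x$ and $y$.
\end{defn}

Congruence is an equivalence relation, translates are congruent, and congruent sets remain congruent when the gauge is extended by appending intervals.

\begin{lem} \label{LEM METRIC}
For every gauge $\cI$ there is a left-invariant metric $d'$ with $d' \leq d \leq (1+\epsilon) d'$ such that $\cI$--congruent sets are isometric with respect to $d'$.
\end{lem}

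\begin{proof}
Set $\theta_0 = 1$ and $\theta_j = \theta_{j-1} u_j / v_j$, so that $(1+\epsilon)^{-1} \leq \theta_j \leq 1$. Define $\psi \colon [0, \infty) \to [0, \infty)$ by
$$\psi(t) = \theta_{j-1} t \ \text{ on } [v_{j-1}, u_j], \qquad \psi(t) = \theta_{j-1} u_j = \theta_j v_j \ \text{ on } [u_j, v_j].$$
If $\cI$ has only $J$ intervals, put $\psi(t) = \theta_J t$ for $t \geq v_J$. Then $\psi$ is non-decreasing, while $\psi(t)/t$ is non-increasing and lies between $(1+\epsilon)^{-1}$ and $1$. For $s, t > 0$ we get
$$\psi(s+t) = s \, \frac{\psi(s+t)}{s+t} + t \, \frac{\psi(s+t)}{s+t} \leq \psi(s) + \psi(t).$$
So $d' = \psi \circ d$ is a left-invariant metric satisfying the stated inequalities. Finally, $\psi$ takes equal values at $\cI$--equivalent numbers.
\end{proof}

Suppose that all blocks are made of the same kinds of pieces, but that these pieces sit differently in different blocks. The following lemma exchanges pieces between distant blocks so that the gauge can no longer detect how they sit. It is essential here that the blocks have equal size.

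\begin{lem} \label{LEM SPREAD}
Let $G$ be infinite, let $\cI$ be a finite gauge, and let $\cB$ be a tiling of $G$ by sets of equal cardinality. Suppose that each $B \in \cB$ is partitioned into non-empty pieces $B(0), \ldots, B(q)$ and that, for each $l$, the pieces $B(l)$, $B \in \cB$, are pairwise $\cI$--congruent. Then there are a finite gauge $\cI'$ extending $\cI$ and permutations $\sigma_0 = \mathrm{id}, \sigma_1, \ldots, \sigma_q$ of $\cB$ such that the sets
$$P_B = \bigcup_{l = 0}^q (\sigma_l B)(l), \qquad B \in \cB,$$
form a tiling of $G$ and are pairwise $\cI'$--congruent.
\end{lem}

\begin{proof}
Let $D$ bound the diameters of the members of $\cB$. Put $g_0 = 1_G$ and $R_0 = 0$. Since $G$ is infinite and $d$ is proper, we can successively choose $g_1, \ldots, g_q \in G$ with $R_l = |g_l|$ increasing so quickly that appending the intervals
$$I_l = [R_l - R_{l-1} - 3D, \ R_l + R_{l-1} + 3D], \qquad 1 \leq l \leq q,$$
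to $\cI$ produces a gauge $\cI'$.

Fix $l \geq 1$ and form a bipartite graph on two copies of $\cB$ as follows. For each $x \in G$, draw an edge from the set containing $x$, in the first copy, to the set containing $x g_l$, in the second. Right multiplication by $g_l$ is a bijection and the members of $\cB$ have equal size, so this graph is regular. A perfect matching gives a permutation $\sigma_l$ of $\cB$ with $B g_l \cap \sigma_l B \neq \varnothing$ for every $B \in \cB$. As each $\sigma_l$ is a permutation, the sets $P_B$ partition $G$.

Fix $B$, and for $0 \leq l \leq q$ pick $x_l \in B$ with $x_l g_l \in \sigma_l B$. Let $j < l$, $x \in \sigma_j B$ and $y \in \sigma_l B$. Then
$$d(x, x_l) \leq d(x, x_j g_j) + d(x_j g_j, x_j) + d(x_j, x_l) \leq R_{l-1} + 2D.$$
Moreover $d(x_l, x_l g_l) = R_l$ and $d(x_l g_l, y) \leq D$. Hence $d(x, y) \in I_l$.

So every distance between the $j^{\text{th}}$ and $l^{\text{th}}$ pieces of $P_B$ lies in $I_l$, whatever $B$ is. The sets $P_B$ therefore have bounded diameter, and congruences between the corresponding pieces of $P_B$ and $P_{B'}$ combine to give an $\cI'$--congruence between $P_B$ and $P_{B'}$.
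\end{proof}

\section{Nested tilings} \label{SEC CCC}

We now prove Theorem \ref{INTRO CCC}. Say that a finite family $\cS$ of finite sets containing $1_G$ \emph{tiles} a set $V \subseteq G$ if $V$ is a disjoint union of translates of members of $\cS$. The inductive step is the following.

\begin{prop} \label{PROP STEP}
Assume that $G$ is not locally finite. Let $\cI$ be a finite gauge, let $\cS$ be a finite family of pairwise $\cI$--congruent sets which tiles $G$, and let $F$ be a finite set containing $1_G$. Then there are a finite gauge $\cI'$ extending $\cI$, a set $T \in \cS$, and a finite family $\cS'$ of pairwise $\cI'$--congruent sets such that:
\begin{enumerate}
\item[\rm (i)] $\cS'$ tiles $G$;
\item[\rm (ii)] every member of $\cS'$ contains $F$;
\item[\rm (iii)] every member of $\cS'$ is partitioned into translates of members of $\cS$, one of which is $T$ itself.
\end{enumerate}
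\end{prop}

\begin{proof}
Let $X$ be the set of all $x \colon G \to \cS \cup \{\varnothing\}$ such that each element of $G$ lies in $g \cdot x(g)$ for exactly one $g$. This is a non-empty compact space, and $G$ acts on it by $(hx)(g) = x(h^{-1} g)$. Choose $x$ in a minimal closed invariant subset of $X$. After translating $x$ we may assume that $T = x(1_G)$ is non-empty. We call the non-empty sets $g \cdot x(g)$ atoms. They all have the same cardinality.

Let $C$ be the finite set of those $c$ for which $c \cdot x(c)$ meets $F$, and let $W$ be the union of these atoms. Then $1_G \in C$ and $F \subseteq W$. Put
$$A = \{g \in G : x(gc) = x(c) \text{ for all } c \in C\}.$$
For $g \in A$ the set $gW$ is a union of $|C|$ atoms, one of which is $gT$. The set $A$ consists of those $g$ for which $g^{-1} x$ lies in a certain neighborhood of $x$. By minimality finitely many translates of this neighborhood cover the orbit of $x$, so every element of $G$ is within a uniformly bounded distance of $A$.

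Let $A_0$ be a maximal subset of $A$ for which the sets $gW$, $g \in A_0$, are pairwise disjoint. Every element of $G$ is also within a uniformly bounded distance of $A_0$. Attach each atom lying outside of $A_0 W$ to a nearest set $gW$ with $g \in A_0$. This produces a tiling of $G$ by clusters, each of which is a union of atoms and contains a set $gW$ with $g \in A_0$. Let $m$ bound the number of atoms in a cluster.

Apply Lemma \ref{LEM BLOCKS} with $M = 2m$. The blocks have equal cardinality. At most $2(m-1)$ atoms of a block $B$ come from clusters not contained in $B$, so $B$ contains a whole cluster, and hence contains $g_B W$ for some $g_B \in A_0$. Let $B(0) = g_B W$ and let $B(1), \ldots, B(q)$ be the other $q = 2m - |C|$ atoms of $B$. Lemma \ref{LEM SPREAD} now gives a gauge $\cI'$ and a tiling by pairwise $\cI'$--congruent sets $P_B$, each of which is a union of atoms and contains $g_B W$. Let $\cS'$ consist of the sets $g_B^{-1} P_B$. These contain $1_G$ and have bounded diameter, so $\cS'$ is finite. Clauses (i), (ii) and (iii) hold by construction.
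\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO CCC}]
If $G$ is locally finite, take $d' = d$ and use the left cosets of an increasing sequence of finite subgroups with union $G$.

Otherwise, enumerate $G = \{h_0, h_1, \ldots\}$, let $\cI_0$ be the empty gauge, and let $\cS_0 = \{\{1_G\}\}$. Given $\cI_n$ and $\cS_n$, apply Proposition \ref{PROP STEP} with $F$ equal to the union of $\{h_n\}$ and all members of $\cS_n$. Call the results $\cI_{n+1}$, $T_n \in \cS_n$ and $\cS_{n+1}$. Let $d'$ be the metric which Lemma \ref{LEM METRIC} associates to the union of the gauges $\cI_n$.

For each member of $\cS_{n+1}$ fix a partition as in clause (iii), recording each part $gS$ as a pair $(g, S)$ with $S \in \cS_n$, and recording $T_n$ as $(1_G, T_n)$. For $m \leq n$, applying these partitions repeatedly cuts $T_n$ into translates of members of $\cS_m$. Since $(1_G, T_n)$ is a part of $T_{n+1}$, the partition of $T_{n+1}$ obtained in this way extends that of $T_n$. By clause (ii) the sets $T_n$ increase to $G$. So for each $m$ the union of these partitions is a polytiling of $G$. Its shapes belong to $\cS_m$, it has $T_m$ as a tile, and it refines the polytiling with index $m+1$. Listing $T_m$ as the first shape, we obtain a ccc sequence.

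The members of $\cS_m$ are pairwise isometric with respect to $d'$. Each member of $\cS_{m+1}$ contains $h_m$ and every member of $\cS_m$, so the intersections of the shapes increase to $G$.
\end{proof}

\section{F{\o}lner tilings} \label{SEC FOLNER}

To apply Lemma \ref{LEM SPREAD} to F{\o}lner sets, we need every block to be almost filled by one fixed list of pieces. We obtain the pieces from a random construction, which will be used again in the next section.

Let $\Omega$ be a finite probability space in which every point has positive mass, and give $\Omega^G$ the product measure. A \emph{local set} is a random subset of $G$ of the form
$$X(\omega) = \{x \in G : (\omega(xe))_{e \in E} \in \Lambda\}, \qquad \omega \in \Omega^G,$$
where $E \subseteq G$ is finite and $\Lambda \subseteq \Omega^E$. Its \emph{density} is $\Prob(1_G \in X)$.

\begin{lem} \label{LEM EQUI}
Let $X_1, \ldots, X_m$ be local sets with positive densities $\alpha_1, \ldots, \alpha_m$, let $q \geq 1$, and let $\kappa > 0$. Then there is $N_0$ with the following property. If $S_1, \ldots, S_q \subseteq G$ all have the same cardinality $N \geq N_0$, then there is $\omega \in \Omega^G$ such that
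$$(1 - \kappa) \alpha_j N \leq |zS \cap X_j(\omega)| \leq (1 + \kappa) \alpha_j N$$
for all $z \in G$, all $j$, and all $S \in \{S_1, S_1^{-1}, \ldots, S_q, S_q^{-1}\}$.
\end{lem}

\begin{proof}
We may use the same set $E$ for all $X_j$. The random variable $|zS \cap X_j|$ has mean $\alpha_j N$. It depends only on the at most $|E| N$ coordinates in $zSE$, and altering one coordinate changes it by at most $|E|$. By the bounded differences inequality \cite{Mc}, the probability that the inequalities fail for $(z, S, j)$ is at most $2 \exp(-2 \kappa^2 \alpha_j^2 N / |E|^3)$.

The failure events for $(z, S, j)$ and $(z', S', j')$ involve a common coordinate only if $z' \in z S E E^{-1} S'^{-1}$. So each event is mutually independent of all but at most $2qm|E|^2 N^2$ of the others. The Lov\'asz Local Lemma \cite[Chapter 5]{AS} says that finitely many events can be simultaneously avoided if each has probability at most $p$, each is mutually independent of all but $D$ others, and $ep(D+1) \leq 1$. This condition holds once $N$ exceeds a bound which does not depend on the sets $S_l$. Compactness of $\Omega^G$ then lets us avoid all of the events at once.
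\end{proof}

The proof of the next lemma uses the familiar rule of choosing the least random label in a set, as in Broder \cite{B}.

\begin{lem} \label{LEM CELLS}
Let $G$ be amenable, let $K \subseteq G$ be finite, and let $\eta > 0$. Then there are non-empty finite sets $\Phi_1, \ldots, \Phi_r \subseteq G$ and local sets $A_1, \ldots, A_r$ with positive densities $p_1, \ldots, p_r$ such that for every $\omega$ the sets $g \Phi_i$, with $g \in A_i(\omega)$, partition $G$, and
$$\sum_i p_i |\Phi_i| = 1, \qquad \sum_i p_i \, \partial_K \Phi_i \leq \eta.$$
\end{lem}

\begin{proof}
Fix a $(K, \eta/4)$--invariant set $\Phi$ and an ordering of $\Phi$. Let $\Omega = \{1, \ldots, L\}$ with the uniform measure. Define the \emph{owner} $o(x)$ of $x \in G$ to be the element $g \in x \Phi^{-1}$ for which $\omega(g)$ is least, breaking ties by the position of $g^{-1} x$ in $\Phi$. Put $C_g = o^{-1}(g) \subseteq g \Phi$. Let $\Phi_1, \ldots, \Phi_r$ be the non-empty values taken by $C_{1_G}$, and let $A_i = \{g : C_g = g \Phi_i\}$. These are local sets of positive density, and they define a partition as required.

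We have $o(1_G) = o(k)$ whenever $\omega$ is injective on $\Phi^{-1} \cup k \Phi^{-1}$ and takes its least value there on $\Phi^{-1} \cap k \Phi^{-1}$. Also $|\Phi^{-1} \triangle k \Phi^{-1}| = 2 |\Phi k \setminus \Phi|$. So for $L$ large enough
$$\sum_{k \in K} \Prob\big(o(1_G) \neq o(k)\big) \leq \frac{\eta}{2} + \frac{2 \, \partial_K \Phi}{|\Phi|} \leq \eta.$$
By translation invariance of the measure,
$$\sum_i p_i |\Phi_i| = \sum_{x} \Prob\big(o(x) = 1_G\big) = \sum_x \Prob\big(o(1_G) = x^{-1}\big) = 1,$$
and in the same way
$$\sum_i p_i \, \partial_K \Phi_i = \sum_{k \in K} \sum_x \Prob\big(o(x) = 1_G \neq o(xk)\big) = \sum_{k \in K} \Prob\big(o(1_G) \neq o(k)\big) \leq \eta. \qedhere$$
\end{proof}

We now specify the pieces of our F{\o}lner tiles. Given a non-empty finite $K \subseteq G$ and $0 < \delta < 1$, set $\eta = \delta / (1 + 4|K|)$ and take $\Phi_i$, $A_i$, $p_i$ from Lemma \ref{LEM CELLS}. For an integer $n$ put
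\begin{equation} \label{EQ COUNTS}
a_i = \lfloor (1 - 2\eta) p_i n \rfloor, \qquad b = n - \sum_i a_i |\Phi_i|.
\end{equation}
We always take $n$ so large that every $a_i \geq 1$ and $\eta n \geq \sum_i |\Phi_i|$. Then $0 < b \leq 3 \eta n$. Call a set \emph{standard} if it is a disjoint union of $a_i$ translates of $\Phi_i$, for each $i$, together with $b$ or $b + 1$ further points. A standard set $P$ has at least $n$ elements and satisfies
$$\partial_K P \leq \sum_i a_i \, \partial_K \Phi_i + |K|(b+1) \leq \eta n + 4 |K| \eta n = \delta n.$$
So standard sets are $(K, \delta)$--invariant.

\begin{prop} \label{PROP FOLNER}
Let $G$ be amenable and not locally finite, and let $\cI$ be a finite gauge. For every finite $K \subseteq G$ and every $\delta > 0$ there are a finite gauge $\cI'$ extending $\cI$ and a tiling of $G$ by pairwise $\cI'$--congruent $(K, \delta)$--invariant sets.
\end{prop}

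\begin{proof}
We may assume that $K \neq \varnothing$ and $\delta < 1$, and we use the notation above. Let $N_0$ come from Lemma \ref{LEM EQUI} applied to $A_1, \ldots, A_r$ with $q = 1$ and $\kappa = \eta/2$. Choose a finite set $K'$ which contains every $\Phi_i$ and has at least $2 N_0$ elements. By Theorem \ref{THM DHZ} there is a tiling of $G$ by $(K', \eta/2)$--invariant sets. These will be our clusters. Let $m$ bound their cardinality.

Let $\Psi$ be a cluster and put $\Psi^\circ = \{g \in \Psi : g K' \subseteq \Psi\}$. Since $\Psi$ contains a translate of $K'$, we have $|\Psi^\circ| \geq (1 - \eta/2) |\Psi| \geq N_0$. Apply Lemma \ref{LEM EQUI} with $S_1 = \Psi^\circ$ and $z = 1_G$. The sets $g \Phi_i$ with $g \in \Psi^\circ \cap A_i(\omega)$ form a disjoint family inside $\Psi$, and for each $i$ this family contains at least $(1 - \eta) p_i |\Psi|$ translates of $\Phi_i$.

Take $n \geq 2m / \eta$ in \eqref{EQ COUNTS}, and apply Lemma \ref{LEM BLOCKS} with single points as atoms and with $M = n$. The clusters contained in a block cover at least $n - 2m$ of its points. So each block contains a disjoint family having, for each $i$, at least
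$$(1 - \eta) p_i (n - 2m) \geq (1 - 2\eta) p_i n \geq a_i$$
translates of $\Phi_i$. Keep exactly $a_i$ of them as pieces, and let each of the remaining $b$ points of the block be a piece by itself. Number the pieces so that pieces with the same number are translates of one another, and apply Lemma \ref{LEM SPREAD}. The resulting tiles are pairwise congruent, and they are standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO WEISS}]
If $G$ is locally finite, take $d' = d$ and use the left cosets of the subgroup generated by $K$. Otherwise let $K_1 \subseteq K_2 \subseteq \cdots$ be finite sets with union $G$. Starting from the empty gauge, apply Proposition \ref{PROP FOLNER} successively to the pairs $(K_j, 1/j)$, each time extending the previous gauge. Then apply Lemma \ref{LEM METRIC} to the union of these gauges.
\end{proof}

The two constructions we have given do not combine directly. In Proposition \ref{PROP STEP} the atoms are already fixed, and we cannot control how often each of their patterns occurs.

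\begin{prob}
If $G$ is amenable, can the tiles in Theorem \ref{INTRO CCC} be chosen to form a F{\o}lner sequence?
\end{prob}

\section{Word metrics} \label{SEC WORD}

In this section $G$ is finitely generated and $d$ is the word metric of a finite symmetric generating set $U$. We can no longer tolerate any error in the distances between pieces. We instead find, for each piece, a large set of positions which all give exactly the same distances. In the non-amenable case one movable point is enough.

\begin{proof}[Proof of Theorem \ref{INTRO WORD}(i)]
Mark each element of $G$ independently with probability $1/2$. Let $\Delta$ be the set of marked $c$ such that no other element of $c F F^{-1}$ is marked, and let $Y = G \setminus \Delta F$. The sets $cF$, $c \in \Delta$, are pairwise disjoint. Both $\Delta$ and $Y$ are local sets of positive density. Let $2 \beta$ be the smaller density, and let $N_0$ come from Lemma \ref{LEM EQUI} applied to these two sets with $q = 1$ and $\kappa = 1/2$.

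For a finitely supported measure $\mu$ on $G$, define the operator $P_\mu$ on $\ell^2(G)$ by $P_\mu f(x) = \sum_s \mu(s) f(xs)$. Let $\nu$ be the uniform probability measure on $U$. By Kesten's theorem \cite{K}, non-amenability gives $\rho = \|P_\nu\| < 1$.

For $R \geq 1$, classify the elements $s$ of the support of $\nu^{*R}$ by the data
$$\big(d(f, s)\big)_{f \in F} \quad \text{and} \quad \lfloor - \log_2 \nu^{*R}(s) \rfloor.$$
Here $|s| \leq R$, each $d(f, s)$ differs from $|s|$ by at most $|f|$, and $\nu^{*R}(s) \geq |U|^{-R}$. So there are at most $C R^2$ classes, where $C$ depends only on $F$ and $U$. Choose a class $S$ with $\nu^{*R}(S) \geq 1/(CR^2)$, and let $\mu$ be the uniform probability measure on $S$. On $S$ the function $\nu^{*R}$ varies by a factor of at most $2$, so $\mu \leq 2 C R^2 \nu^{*R}$ pointwise. Therefore
$$\frac{1}{|S|} \leq \|P_\mu\| \leq 2 C R^2 \rho^R.$$
Fix $R$ so large that $\|P_\mu\| \leq \beta$ and $|S| \geq N_0$. By Lemma \ref{LEM EQUI} we can choose the marks so that
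$$|zS \cap Y| \geq \beta |S| \quad \text{and} \quad |zS^{-1} \cap \Delta| \geq \beta |S| \qquad \text{for all } z \in G.$$

Join $c \in \Delta$ to $y \in Y$ when $y \in cS$. Let $V$ be a non-empty finite set of vertices on either side of this bipartite graph, and let $V'$ be its set of neighbors. There are at least $\beta |S| |V|$ edges between $V$ and $V'$. The number of these edges is $|S| \langle P_\mu 1_{V'}, 1_V \rangle$ or $|S| \langle P_\mu 1_V, 1_{V'} \rangle$, according to the side containing $V$, and so is at most $\beta |S| \sqrt{|V| |V'|}$. Hence $|V'| \geq |V|$.

By (M1) and (M2) there is a perfect matching $c \mapsto c s_c$ from $\Delta$ onto $Y$. The sets $c(F \cup \{s_c\})$ partition $G$. Each $s_c$ lies in $S \setminus F$, and all elements of $S$ have the same distances to the points of $F$. So these sets are isometric to $F \cup \{t\}$, where $t$ is any one of the $s_c$.
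\end{proof}

A F{\o}lner tile has many pieces, and they must be able to move independently. This is arranged by the next lemma.

\begin{lem} \label{LEM BOX}
Assume that $G$ is not virtually nilpotent. Let $Q_1, \ldots, Q_q$ be non-empty finite subsets of $G$, where $q \geq 2$, and let $N \geq 2$. Then there are $S_1, \ldots, S_q \subseteq G$, each of cardinality $N$, such that the distances
$$d(s_j x, s_l y), \qquad 1 \leq j, l \leq q, \ x \in Q_j, \ y \in Q_l,$$
do not depend on the choice of $(s_1, \ldots, s_q) \in S_1 \times \cdots \times S_q$. For every such choice the sets $s_l Q_l$ are pairwise disjoint.
\end{lem}

\begin{proof}
Put $\gamma = N^{1-q}$. A theorem of Erd\H{o}s \cite{E} states that, for all large $v$, a $q$--uniform hypergraph with $v$ vertices and at least $v^{q - \gamma}$ edges contains $q$ disjoint sets of size $N$ all of whose transversals are edges.

Say that every $Q_l$ lies in $B_w$, with $w$ an integer, and let $k = \sum_l |Q_l|$. Color each tuple in $(B_R)^q$ by its array of distances. These distances are integers between $0$ and $2R + 2w$, so at most $(2R + 2w + 1)^{k^2}$ colors occur. By Gromov's theorem \cite{G}, $G$ does not have polynomial growth. So there are arbitrarily large $R$ with
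$$|B_R|^\gamma \geq q^q (2R + 2w + 1)^{k^2}.$$
For such $R$, the largest color class is a hypergraph on $q$ disjoint copies of $B_R$ with at least $(q |B_R|)^{q - \gamma}$ edges. Apply the theorem of Erd\H{o}s. Each edge meets each copy of $B_R$ once, so the $q$ sets obtained lie one in each copy. These are the sets $S_l$.

If $s_j x = s_l y$ for some choice and some $j \neq l$, then the same equation would hold for all choices. This is impossible because $|S_j| \geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO WORD}(ii)]
If $G$ is virtually nilpotent then it is residually finite, and by Weiss \cite{BW} it has a $(K, \delta)$--invariant monotile. So assume that $G$ is not virtually nilpotent. We may also assume that $K \neq \varnothing$ and $\delta < 1$. We use the notation $\eta$, $\Phi_i$, $A_i$, $p_i$, $n$, $a_i$, $b$ introduced around \eqref{EQ COUNTS}, and we refer to the sets $g \Phi_i$, $g \in A_i$, as \emph{cells}.

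Let $Q_1, \ldots, Q_q$ be a list in which each $\Phi_i$ is entered $a_i$ times, followed by $b + 1$ entries equal to $\{1_G\}$. Let $L_i$ be the set of indices of the $a_i$ entries $\Phi_i$. Let $L^+$ be the set of the last $b+1$ indices, and let $L^- = L^+ \setminus \{q\}$.

We first choose some random sets. Put
$$\theta = \frac{1}{n + 1/2}, \qquad \xi = \min \Big\{ \eta, \frac{1}{4n} \Big\}.$$
Then $(1 + \xi) \theta a_i < p_i$ for every $i$. So by adding independent coordinates to $\Omega$ we can define a local set $\Delta$ of density $\theta$, together with local sets
$$A_i^- \subseteq A_i^+ \subseteq A_i, \qquad \text{where } A_i^\pm \text{ has density } (1 \pm \xi) \theta a_i.$$
Define the local sets
$$D^- = G \setminus \bigcup_i A_i^+ \Phi_i, \qquad D^+ = G \setminus \bigcup_i A_i^- \Phi_i.$$
Since the cells are disjoint and $\sum_i a_i |\Phi_i| = n - b$, the density of $D^\pm$ is
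$$1 - (1 \mp \xi) \theta (n - b) = \theta \big( b + \tfrac{1}{2} \pm \xi (n - b) \big).$$
Writing $\alpha(X)$ for the density of $X$, we therefore have
\begin{equation} \label{EQ DENS}
\alpha(A_i^-) < \theta |L_i| < \alpha(A_i^+), \qquad \theta |L^-| < \alpha(D^-) \leq \alpha(D^+) < \theta |L^+|.
\end{equation}

Choose $0 < \kappa < 1$ so small that each strict inequality in \eqref{EQ DENS} remains true when its smaller side is multiplied by $1 + \kappa$ and its larger side by $1 - \kappa$. Let $N_0$ come from Lemma \ref{LEM EQUI} applied to $\Delta$, the sets $A_i^\pm$ and the sets $D^\pm$, with this $q$ and $\kappa$. Take $S_1, \ldots, S_q$ from Lemma \ref{LEM BOX} with $N = \max\{N_0, 2\}$. Finally, fix $\omega$ as in Lemma \ref{LEM EQUI}.

A \emph{slot} is a pair $(c, l)$ with $c \in \Delta$ and $1 \leq l \leq q$. Join the slot $(c, l)$ to each point of $c S_l$. Let $L$ be a set of indices and let $X$ be one of the sets $A_i^\pm$, $D^\pm$. In the bipartite graph between $\Delta \times L$ and $X$, the degree of a slot is
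$$|c S_l \cap X| \in \big[(1 - \kappa) \alpha(X) N, \ (1 + \kappa) \alpha(X) N\big],$$
and the degree of a point $z$ is
$$\sum_{l \in L} |z S_l^{-1} \cap \Delta| \in \big[(1 - \kappa) \theta |L| N, \ (1 + \kappa) \theta |L| N\big].$$
By \eqref{EQ DENS}, the choice of $\kappa$, and (M1), there exist:
\begin{enumerate}
\item[(a)] a matching of all of $\Delta \times L_i$ into $A_i^+$;
\item[(b)] a matching of all of $A_i^-$ into $\Delta \times L_i$;
\item[(c)] a matching of all of $\Delta \times L^-$ into $D^-$;
\item[(d)] a matching of all of $D^+$ into $\Delta \times L^+$.
\end{enumerate}

By (a), (b) and (M2), the slots $\Delta \times L_i$ can be matched perfectly with a set $A_i'$ satisfying $A_i^- \subseteq A_i' \subseteq A_i^+$. When a slot is matched with $g \in A_i'$, assign the cell $g \Phi_i$ to that slot. The set of points not yet assigned is
$$D = G \setminus \bigcup_i A_i' \Phi_i,$$
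and $D^- \subseteq D \subseteq D^+$. By (c), (d) and (M2), there is a matching between $\Delta \times L^+$ and $D$ which covers both $\Delta \times L^-$ and $D$. Assign each point of $D$ to its slot.

Every point of $G$ has now been assigned to exactly one slot. Every slot $(c, l)$ with $l < q$ has received a set $c s_l Q_l$ with $s_l \in S_l$, and each slot $(c, q)$ has received either such a set or nothing. Let $P_c$ be the union of the sets received by $(c, 1), \ldots, (c, q)$. The sets $P_c$, $c \in \Delta$, partition $G$. They are standard, and hence $(K, \delta)$--invariant.

Choose any $t_l \in S_l$, and put $T = \bigcup_l t_l Q_l$ and $t = t_q$. By Lemma \ref{LEM BOX}, the map $c s_l x \mapsto t_l x$, for $x \in Q_l$, is an isometry from $P_c$ onto $T$ or onto $T \setminus \{t\}$.
\end{proof}

In the proof of clause (ii), the optional point absorbs the fluctuations in the density of $\Delta$. In clause (i) non-amenability does this instead. We do not know whether the optional point is needed.

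\begin{prob}
Is every finitely generated amenable group, with any word metric, tiled by isometric copies of a single $(K, \delta)$--invariant set, for all $K$ and $\delta$?
\end{prob}

Since our methods depend on placing pieces far apart, they say nothing about the following question.

\begin{prob}
Does every Cayley graph have tilings by connected sets which contain arbitrarily large balls and are pairwise bilipschitz equivalent with a uniform constant?
\end{prob}

\end{document}
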